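# The maximal cone of holomorphy for solutions of nonlinear harmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello and Nicola proved that solutions of semilinear equations of harmonic oscillator type extend, with Gaussian decay, to some thin complex sector. We extend their theorem to fully nonlinear systems, to critical weights and to anharmonic operators. We also show that the aperture at infinity and the decay rate can be chosen independently of the solution. For nonlinear perturbations of $-\Delta+|x|^2-\lambda$, solutions extend asymptotically to the whole cone $|\operatorname{Im}z|<|\operatorname{Re}z|$, with precise Gaussian asymptotics. For polynomial nonlinearities $F(x,u)$, no nonzero solution extends across any boundary ray of this cone.

## 1. Introduction

### 1.1. Setting

Write $z=x+iy\in\mathbb C^d$, $z^2=\sum z_j^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $m,\kappa>0$ and put
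$$\sigma=1+\kappa,\qquad \Lambda(x,\xi)=(\langle x\rangle^{2\kappa}+|\xi|^2)^{1/2},$$
$$\Sigma(\delta)=\{|y|<\delta\langle x\rangle\},\qquad \Sigma(\delta,R)=\Sigma(\delta)\cap\{|x|>R\}.$$
The harmonic oscillator corresponds to $\kappa=1$, $m=2$. We study
$$Pu=F(x,Ju),\qquad Ju=(\partial^\alpha u)_{|\alpha|\le m},\tag{1}$$
where $u$ is $\mathbb C^n$-valued and $Pu(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi$, with $p$ an $n\times n$ matrix. Let $0<\delta\le1\le M$. We use the following hypotheses.

**(P)** The symbol $p$ is holomorphic for $x+iy\in\Sigma(\delta)$, $|\eta|<\delta\Lambda(x,\xi)$, and there $|p(x+iy,\xi+i\eta)|\le M\Lambda(x,\xi)^m$. Moreover $|p^{-1}|\le M\Lambda^{-m}$ at real points with $|x|+|\xi|>M$.

**(P∞)** The same conditions hold for $|x|>M$. This suffices to define $Pu(x)$ for $|x|>M$.

**(F)** For some $N\ge2$, $F(z,U)$ is holomorphic for $z\in\Sigma(\delta,N)$, $|U|<|z|^{-N}$, and there $|F(z,U)|\le|z|^N|U|^2$.

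Nonlinearities containing $\bar u$ are treated by passing to the system for $(u,\bar u)$. A constant is *structural* if it depends only on $d,n,m,\kappa,\delta,M$.

### 1.2. Previous results

Consider nonlinearities that are finite sums of terms
$$g(x)\prod_{j=1}^l\partial^{\rho_j}u,\qquad l\ge2,\quad g\text{ holomorphic and }O(\langle x\rangle^h)\text{ on }\Sigma(\delta),\quad h\ge0,\tag{2}$$
where some factors may be conjugated. Let $\mu$ be the highest order of a derivative that occurs.

Cappiello, Gramchev and Rodino [5, 6] proved super-exponential decay and extension to a strip for semilinear equations with polynomial coefficients. The strongest result I know for the present class is the following.

**Theorem (Cappiello–Nicola [8, Theorem 1.1]).** *Assume (P) with $\kappa=n=1$. Suppose that each term (2) has $h\in\mathbb N$ and $h+\max_j|\rho_j|\le\max(m-1,0)$. Then every solution $u\in H^s$, $s>d/2+\mu$, extends holomorphically to some $\Sigma(\varepsilon)$. There $u$ and its derivatives are $O(e^{-c|x|^2})$ for some $c>0$.*

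Their hypotheses are written as factorial bounds on derivatives, which are equivalent to the holomorphic bounds above by Taylor's and Cauchy's formulas. Their $\varepsilon$ and $c$ are unspecified and depend on $u$. They also give a one-dimensional nonlinear example with singularities approaching one of the directions $\arg z=\pi/4,3\pi/4$ [8, §5.4]. The problem of identifying the maximal extension is raised, for a related class, in [7].

On the real domain, the asymptotics $Cr^{(\lambda-d)/2}e^{-r^2/2}$ are known for radial Gross–Pitaevskii states [4, Lemma 3.3]. See [3] for related nonradial results on drift Laplacians.

### 1.3. New results

**Theorem 1.** *Assume (P∞) and (F), and let $u\in\mathcal S$ solve (1) for large $|x|$.*

*(a) There are structural constants $\varepsilon,c>0$, and constants $R,C$, such that $u$ extends holomorphically to $\Sigma(\varepsilon,R)$ with $|u(x+iy)|\le Ce^{-c|x|^\sigma}$.*

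*(b) Suppose also that (P) holds, that $F$ is holomorphic near every point $(x,Ju(x))$, and that (1) holds on $\mathbb R^d$. Suppose that the linearized symbol*
$$\ell(x,\xi)=p(x,\xi)-\sum_\alpha\partial_{U_\alpha}F(x,Ju(x))(i\xi)^\alpha$$
*is elliptic, meaning that $|\ell^{-1}|\le C|\xi|^{-m}$ for large $|\xi|$, locally uniformly in $x$. Then $u$ extends to some $\Sigma(\varepsilon')$, where all its derivatives are $O(e^{-c|x|^\sigma})$.*

The ellipticity of $\ell$ is automatic when $F$ has order less than $m$.

**Corollary 2.** *Assume (P), and suppose that each term (2) satisfies*
$$h/\kappa+\max_j|\rho_j|\le m.\tag{3}$$
*If $\mu<m$, let $u\in H^s$, $s>d/2+\mu$, solve (1). If $\mu=m$, let $u\in\bigcap_sH^s$ solve (1) with elliptic linearization. Then $u\in\mathcal S$, and both conclusions of Theorem 1 hold.*

For $\kappa=1$ this contains the Cappiello–Nicola theorem and replaces $m-1$ by $m$. One cannot replace it by $m+1$. Indeed, for $d=1$ the function $u=\langle x\rangle^{-1}$ solves $-u''+x^2u=gu^2$, with $g$ as in (2) and $h=3$.

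For differential operators, the symbol tells us how far every solution can be continued. Let $m\in\mathbb N$, and let $\Gamma\subset\mathbb C^d\setminus0$ be an open cone containing $\mathbb R^d\setminus0$. Let $p=\sum_{|\alpha|\le m}a_\alpha(z)\xi^\alpha$, where $a_\alpha$ is holomorphic and $O(|z|^{\kappa(m-|\alpha|)})$ for large $z\in\Gamma$. Assume (F) with $\Gamma\cap\{|z|>N\}$ in place of $\Sigma(\delta,N)$.

Call $A\in GL_d(\mathbb C)$ *admissible* if $A(\mathbb R^d\setminus0)\subset\Gamma$ and, for some $C$,
$$|p(Ax,A^{-T}\xi)^{-1}|\le C\Lambda(x,\xi)^{-m}\qquad(x,\xi\in\mathbb R^d,\ |x|\ge C).$$

**Theorem 3.** *Let $(A_t)_{0\le t\le1}$ be a continuous path of admissible matrices with $A_0=I$. There are $\varepsilon,c>0$, independent of $F$ and $u$, with the following property. If $u\in\mathcal S$ solves (1) for large $|x|$, then for all large real $x$ the germ of $u$ at $x$ continues analytically along $t\mapsto A_tx$. The germ at $A_tx$ is holomorphic on the ball $B(A_tx,\varepsilon|x|)$ and is bounded there by $Ce^{-c|x|^\sigma}$.*

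For the basic models this gives the exact cone. Let $k\ge1$ be an integer and $\lambda\in\mathbb C$, and consider
$$-\Delta u+|x|^{2k}u-\lambda u=F\quad\text{on }\mathbb R^d.\tag{4}$$
Here $F$ is any polynomial in $x$, $\partial^\alpha u$, $\partial^\alpha\bar u$ $(|\alpha|\le2)$ whose monomials are at least quadratic in the variables other than $x$. Put
$$\theta_*=\frac{\pi}{2k+2},\qquad \mathcal C=\{z:z^2\ne0,\ |\arg z^2|<2\theta_*\}.$$
On $\mathcal C$ write $r=\sqrt{z^2}$ and $\omega=z/r$, and let
$$W(r)=r^{-(d+k-1)/2}\exp\Big(-\frac{r^{k+1}}{k+1}+\frac\lambda2\int_1^rt^{-k}dt\Big).$$
For $k=1$ we have $\mathcal C=\{|y|<|x|\}$ and $W=r^{(\lambda-d)/2}e^{-r^2/2}$. A *closed subcone* is a cone in $\mathcal C$ whose intersection with the unit sphere is compact.

**Theorem 4.** *Let $u\in\mathcal S$ solve (4).*

*(a) From large real $x$, the function $u$ extends holomorphically to an open set containing all sufficiently large points of each closed subcone of $\mathcal C$. There is a holomorphic function $a$ on the whole complex sphere $\{\omega^2=1\}$ such that, uniformly on closed subcones,*
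$$u(z)=W(r)\big(a(\omega)+O(|z|^{-k-1})\big).$$

*(b) Suppose that $F=\sum_{j=2}^lc_j(x)u^j$ with $l\ge2$ and $c_l\not\equiv0$, and that $u\not\equiv0$. Let $\Gamma$ be any open cone meeting $\partial\mathcal C\setminus0$, and let $R>0$. Then no holomorphic function on $\Gamma\cap\{|z|>R\}$ agrees with $u$ far out on every ray of $\Gamma\cap\mathcal C$.*

For example, take any nonzero real solution $u\in H^s$, $s>d/2$, of $-\Delta u+|x|^2u-\lambda u=\pm u^3$. Its maximal cone of holomorphy at infinity is exactly $|y|<|x|$, in every dimension and without any symmetry assumption.

The radius $R$ and the global aperture $\varepsilon'$ in Theorem 1 must depend on $u$. For every $t>0$, the function $u=(1+te^{x^2/2})^{-1}$ satisfies $\nabla u=-xu(1-u)$, and hence
$$-\Delta u+x^2u-du=(3x^2-d)u^2-2x^2u^3.$$
It has poles on $z^2=2\log(1/t)+2\pi i$, and some of them approach $\mathbb R^d$ at infinity as $t\to0$. Here $a=1/t$, so the rate $W$ is attained. I claim maximality of the cone only in the setting of Theorem 4(b).

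**Methods.** We combine Agmon's weights [1], the parameter trick for analyticity [2, 9], and exterior complex distortion [11, 13]. The key point is to distort only outside a ball whose radius depends on $u$. The nonlinearity is negligible there, so the size of the distortion need not depend on $u$ and the step can be iterated.

## 2. Linear estimates

Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. Set $\chi_R=\chi(\cdot/R)$ and $q=\lfloor d/2\rfloor+1$.

Let $S^t$ be the class of symbols with $|\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\Lambda^{t-|\alpha|}$. It is the class $S(\Lambda^t,dx^2+\Lambda^{-2}d\xi^2)$ of the Weyl–Hörmander calculus. The metric is slowly varying and temperate, and it satisfies the uncertainty principle since $\Lambda\ge1$. We use the following standard facts [10, §§18.4–18.6], [12, Ch. 2]. All bounds in them depend on finitely many symbol seminorms.

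* The associated Sobolev spaces $(Q^t,\|\cdot\|_t)$ are Hilbert spaces with $Q^0=L^2$. They contain $\mathcal S$, and $C_c^\infty$ is dense in them. The inclusion $Q^t\subset Q^{t'}$ is compact for $t>t'$.
* Operators in $\operatorname{Op}S^{t'}$ map $Q^{t+t'}$ boundedly to $Q^t$.
* If $a\in S^t$ and $b\in S^{t'}$, then $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\operatorname{Op}S^{t+t'-1}$.

The column $(\langle x\rangle^{\kappa q},\xi_1^q,\dots,\xi_d^q)\in S^q$ has a left inverse in $S^{-q}$. Therefore
$$\|v\|_q\asymp\|v\|_{H^q}+\|\langle x\rangle^{\kappa q}v\|_{L^2}.$$
So $Q^q$ is an algebra, it embeds in $L^\infty$, and $W^{q,\infty}$ acts on it by multiplication.

We also use amplitudes $a(x,x',\xi)$ satisfying
$$|\partial_{x,x'}^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\Lambda(x,\xi)^{m-|\alpha|}.\tag{5}$$
If such an amplitude is supported in $|x-x'|\le1$, it defines an operator in $\operatorname{Op}S^m$, with corresponding bounds. Indeed, its left symbol is
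$$(2\pi)^{-d}\iint e^{-iv\cdot\eta}a(x,x+v,\xi+\eta)\,dv\,d\eta.$$
To estimate it, integrate by parts in $v$ and use $\Lambda(x,\xi+\eta)^t\le C_t\Lambda(x,\xi)^t\langle\eta\rangle^{|t|}$.

When working under (P∞), we replace $p$ by the *truncated symbol* $\chi_{2M}(x)p\in S^m$. This does not change the equation for large $|x|$.

**Lemma 5.** *Under (P∞) there are structural $R_0,C_0$ such that, for $t\in\{0,q\}$,*
$$\|w\|_{t+m}\le C_0\|Pw\|_t$$
*whenever $w\in Q^{t+m}$ vanishes on $|x|<R_0$.*

*Proof.* Let $E=\operatorname{Op}(\chi_{2M}p^{-1})$. Then $EP=\chi_{2M}^2+K$ with $K\in\operatorname{Op}S^{-1}$. If $R\ge2M$ and $w$ vanishes on $|x|<2R$, then
$$w=EPw-(K\langle x\rangle^\kappa)(\langle x\rangle^{-\kappa}\chi_R)w.$$
Here $K\langle x\rangle^\kappa\in\operatorname{Op}S^0$, and $\langle x\rangle^{-\kappa}\chi_R=O(R^{-\kappa})$ in $S^0$. For large $R$ the last term is absorbed. ∎

Now let $\psi,\phi$ be smooth real functions such that, for all $\beta\ne0$,
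$$\begin{gathered}|\psi|\le\langle x\rangle,\qquad|\partial^\beta\psi|\le C_\beta,\qquad|\partial^\beta\phi|\le C_\beta\langle x\rangle^\kappa,\\ \phi(x)-\phi(x')\le C\langle x\rangle^\kappa|x-x'|.\end{gathered}\tag{6}$$
The last inequality is one-sided. It follows from the gradient bound if $\phi$ is radial and nondecreasing. For $\zeta\in\mathbb C^d$ put $\Phi_\zeta(x)=x+\psi(x)\zeta$. Let $\mathcal O_M$ denote the smooth functions each of whose derivatives has polynomial growth.

**Lemma 6.** *Assume either (P), or (P∞) with the truncated symbol and $\psi=0$ on $|x|\le10M$. There are $\varepsilon_1,C_1>0$, depending only on structural constants and those in (6), and operators*
$$P_{\zeta,\tau}:Q^{t+m}\to Q^t\qquad(t\in\{0,q\},\ |\zeta|<\varepsilon_1,\ 0\le\tau<\varepsilon_1),$$
*holomorphic in $\zeta$, with the following properties.*

*(i) If $\zeta$ is real, $u\in\mathcal O_M$ and $e^{\tau\phi}(u\circ\Phi_\zeta)\in\mathcal S$, then*
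$$P_{\zeta,\tau}\big(e^{\tau\phi}(u\circ\Phi_\zeta)\big)=e^{\tau\phi}\,(Pu)\circ\Phi_\zeta.$$

*(ii) $\|P_{\zeta,\tau}-P\|\le C_1(|\zeta|+\tau)$.*

*(iii) Let $\psi=\chi_R\langle x\rangle$, which satisfies (6) uniformly in $R\ge1$. For fixed $\phi$, $\tau$ and $v\in Q^{q+m}$,*
$$\sup_\zeta\|(P_{\zeta,\tau}-P_{0,\tau})v\|_q\to0\qquad(R\to\infty).$$

*Proof.* Write $\Phi_\zeta(x)-\Phi_\zeta(x')=B(x-x')$, where
$$B=I+\zeta\int_0^1\nabla\psi(x'+\theta(x-x'))^T\,d\theta.$$
Take $\varepsilon_1$ so small that $\|B-I\|\le1/2$. Then $B^{\pm1}$ and all their derivatives are bounded.

For real $\zeta$, the map $\Phi_\zeta$ is a diffeomorphism. Kuranishi's change of variables shows that the operator $u\circ\Phi_\zeta\mapsto(Pu)\circ\Phi_\zeta$ has kernel
$$K_\zeta(x,x')=(2\pi)^{-d}\int e^{i(x-x')\cdot\xi}a_\zeta\,d\xi,\qquad a_\zeta=p(\Phi_\zeta(x),B^{-T}\xi)\frac{\det\Phi_\zeta'(x')}{\det B}.$$
We use this formula to define $K_\zeta$ for small complex $\zeta$.

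Let $\delta_1=\delta/8$. We have $\Phi_\zeta(x)=x+O(|\zeta|\langle x\rangle)$ and $B^{-T}\xi=\xi+O(|\zeta||\xi|)$. Hence $a_\zeta$ is holomorphic in $(\zeta,\xi)$ for small $\zeta$ and $|\operatorname{Im}\xi|\le\delta_1\Lambda(x,\operatorname{Re}\xi)$. By Cauchy's inequalities it satisfies (5) there, with $\operatorname{Re}\xi$ on the right. Truncation causes no difficulty, since $|\operatorname{Re}\Phi_\zeta|>4M$ on $\operatorname{supp}\psi$.

Define $P_{\zeta,\tau}$ on $C_c^\infty$ by the kernel $e^{\tau(\phi(x)-\phi(x'))}K_\zeta$. Split it into a far part and a near part using the cutoff $\chi(2(x-x'))$.

*Far part, $|x-x'|\ge1/2$.* Differentiate $K_\zeta$, and integrate by parts in $\xi$ until the amplitude has order at most $-d-1$. Then shift $\xi$ by $i\delta_1\langle x\rangle^\kappa(x-x')/|x-x'|$. This gives
$$|\partial_{x,x'}^\beta K_\zeta|\le C_\beta e^{-\delta_1\langle x\rangle^\kappa|x-x'|}.$$
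For small $\tau$, (6) shows that the weight uses at most half of this exponent. Derivatives of the weight in $x,x',\tau$ add only polynomial factors. Also
$$\langle x\rangle^\kappa|x-x'|\ge\tfrac14\langle x\rangle^\kappa+\tfrac12|x-x'|.$$
So the far kernel and its $\tau$-derivative are bounded in $\mathcal S(\mathbb R^{2d})$.

*Near part, $|x-x'|\le1$.* Write $\phi(x)-\phi(x')=b\cdot(x-x')$ with $b=\int_0^1\nabla\phi(x'+\theta(x-x'))\,d\theta$. The function $b$ and all its derivatives are $O(\langle x\rangle^\kappa)$. Shifting the $\xi$-contour by $i\tau b$ shows that the near part has amplitude
$$\big(1-\chi(2(x-x'))\big)\,a_\zeta(x,x',\xi+i\tau b).$$
The shift is justified by inserting $e^{-\epsilon\xi^2}$ and letting $\epsilon\downarrow0$. For small $\tau$, this amplitude and its $\tau$-derivative satisfy (5) uniformly.

Thus $P_{\zeta,\tau}$ and $\partial_\tau P_{\zeta,\tau}$ are uniformly bounded. The family is weakly holomorphic in $\zeta$, hence holomorphic. After halving $\varepsilon_1$, Cauchy's inequality gives (ii).

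Property (i) holds for $u\in C_c^\infty$ by construction. In general, apply it to $(1-\chi_j)u$ and let $j\to\infty$.

For (iii), density lets us take $v\in C_c^\infty$. The amplitude $a_\zeta$ does not depend on $\zeta$ when $|x|,|x'|<R$. For large $R$ the near parts therefore cancel on $v$. The difference of the far parts applied to $v$ is bounded in $\mathcal S$ and vanishes on $|x|<R$, so it tends to zero. ∎

**Lemma 7.** *Assume (P∞). Let $u\in\mathcal O_M$ satisfy*
$$|Pu(x)|\le o(1)\sum_{|\alpha|\le m}\langle x\rangle^{\kappa(m-|\alpha|)}|\partial^\alpha u(x)|\qquad(|x|\to\infty).\tag{7}$$
*Then $|\partial^\alpha u|\le C_\alpha e^{-c_0\langle x\rangle^\sigma}$ for every $\alpha$, with a structural $c_0>0$.*

*Proof.* The functions
$$\phi_t=\frac{\langle x\rangle^\sigma}{1+t\langle x\rangle^\sigma}-\langle x\rangle,\qquad0<t\le1,$$
satisfy (6) uniformly in $t$. Apply Lemma 6 with $\psi=0$, and fix a structural $\tau\in(0,\varepsilon_1)$ with $C_0C_1\tau\le1/4$. Let $w=e^{\tau\phi_t}u$, which belongs to $\mathcal S$. All constants below are independent of $t$.

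The functions $(1-\chi_{R_0})w$ are bounded in $C_c^\infty$. Lemma 5 applied to $\chi_{R_0}w$, followed by Lemma 6, gives
$$\|w\|_m\le C_0\|Pw\|_0+C\le\tfrac14\|w\|_m+C_0\|e^{\tau\phi_t}Pu\|_0+C.$$
The operators $\langle x\rangle^{\kappa(m-|\alpha|)}e^{\tau\phi_t}\partial^\alpha e^{-\tau\phi_t}$ are bounded in $\operatorname{Op}S^m$. Using (7) outside a large ball, we get
$$C_0\|e^{\tau\phi_t}Pu\|_0\le\tfrac14\|w\|_m+C.$$
Hence $\|w\|_m\le C$. Letting $t\to0$ yields $e^{\tau(\langle x\rangle^\sigma-\langle x\rangle)}u\in L^2$.

On unit balls we have $\|u\|_{H^j}\le C_j\|u\|_{L^2}^{3/4}\|u\|_{H^{4j}}^{1/4}$, and the last factor grows at most polynomially with the centre. Sobolev embedding gives the claim with $c_0=\tau/2$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1(a)

Since $u\in\mathcal S$, hypothesis (F) implies (7), so Lemma 7 applies.

Take $\phi=\langle x\rangle^\sigma$ and $\psi=\chi_R\langle x\rangle$, where $R$ will be large. Fix structural $\varepsilon,\tau\in(0,\varepsilon_1)$ such that
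$$\varepsilon\le\delta/4,\qquad\tau\le c_0/2,\qquad C_0C_1(\varepsilon+\tau)\le1/4.$$
Then $v=e^{\tau\phi}u\in\mathcal S$. Let $X_R\subset Q^{q+m}$ be the closed subspace of functions vanishing on $|x|<R$. By Lemma 5 and orthogonal projection onto the range, $P|_{X_R}$ has a left inverse $E_R:Q^q\to X_R$ of norm at most $C_0$.

*The nonlinear term.* For $|\zeta|<\varepsilon$ put
$$J_\zeta w=\Big(e^{\tau\phi}\big((\Phi_\zeta')^{-T}\nabla\big)^\alpha(e^{-\tau\phi}w)\Big)_{|\alpha|\le m}.$$
These operators are holomorphic in $\zeta$ and bounded in $\operatorname{Op}S^m$, uniformly in $R$. Expand $F=\sum_{|\nu|\ge2}F_\nu(z)U^\nu$ and define
$$\mathcal N_\zeta(w)=\chi_{R/2}\,e^{\tau\phi}F(\Phi_\zeta,e^{-\tau\phi}J_\zeta w)=\sum_{|\nu|\ge2}c_\nu\,(J_\zeta w)^\nu,$$
where $c_\nu=\chi_{R/2}\,e^{-(|\nu|-1)\tau\phi}\,F_\nu\circ\Phi_\zeta$.

For large $R$, the map $\Phi_\zeta$ sends $\{|x|\ge R/2\}$ into $\Sigma(\delta/2,2N)$. On that set Cauchy's inequalities give $|\partial^\beta F_\nu(z)|\le(C|z|^N)^{|\nu|}$ for $|\beta|\le q$. Since $|\nu|-1\ge|\nu|/2$, it follows that
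$$\|c_\nu\|_{W^{q,\infty}}\le\eta_R^{|\nu|},\qquad\text{where }\eta_R\to0\text{ as }R\to\infty.$$
Recall that $Q^q$ is an algebra. On any fixed ball of $Q^{q+m}$, the series therefore converges in $Q^q$ for large $R$. It is holomorphic in $(\zeta,w)$ and tends uniformly to zero as $R\to\infty$. By Cauchy's inequality on a larger ball, its Lipschitz constant in $w$ also tends to zero.

*The fixed point.* On the closed unit ball of $X_R$ consider
$$T_\zeta w=E_R\big[(P-P_{\zeta,\tau})w+(P_{0,\tau}-P_{\zeta,\tau})v+\mathcal N_\zeta(v+w)-\mathcal N_0(v)\big].$$
By Lemma 6(ii),(iii) and the preceding paragraph, both $\sup_w\|T_\zeta w\|_{q+m}$ and the Lipschitz constant of $T_\zeta$ are at most $1/4+o(1)$ as $R\to\infty$. This is uniform in $|\zeta|<\varepsilon$. Fix $R$ so that both are at most $1/2$. The unique fixed point $w_\zeta$ is a uniform limit of holomorphic iterates, so it is holomorphic on $|\zeta|<\varepsilon$.

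For small real $\zeta$ set $w=e^{\tau\phi}(u\circ\Phi_\zeta-u)$. By Lemma 7 and $\tau\le c_0/2$, this function lies in $X_R$ and tends to $0$ in $\mathcal S$ as $\zeta\to0$. By Lemma 6(i) and (1),
$$P_{\zeta,\tau}(v+w)-P_{0,\tau}v=e^{\tau\phi}\big((Pu)\circ\Phi_\zeta-Pu\big)=\mathcal N_\zeta(v+w)-\mathcal N_0(v).$$
In the second equality, both sides vanish for $|x|\le R$. So the bracket in $T_\zeta w$ equals $Pw$, and $w=w_\zeta$.

*The extension.* For $|x|>2R$ we have $\psi(x)=\langle x\rangle$. The function
$$z\longmapsto u(x)+e^{-\tau\phi(x)}w_{(z-x)/\langle x\rangle}(x)$$
is holomorphic on $B(x,\varepsilon\langle x\rangle)$, is bounded by $Ce^{-\tau\phi(x)}$, and equals $u$ at real points near $x$. Hence $u$ is real-analytic on $|x|>2R$.

For $|x|>4R$, this function therefore equals $u$ at all real points of its ball. Two intersecting balls with real centres meet in a convex set containing a real open set. So these functions glue together, which proves (a) with $c=\tau$. ∎

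### Proof of Theorem 1(b)

By (a), compactness and Cauchy's inequalities, it suffices to prove that $u$ is analytic at each $x_0\in\mathbb R^d$. We now use the untruncated symbol.

Let $L=\ell(x,D)$, with the coefficients $\partial_{U_\alpha}F$ cut off outside a fixed neighbourhood of $x_0$. Let $X\subset Q^{q+m}$ consist of the functions supported in $\overline{B(x_0,\varrho)}$. A cutoff of $\ell^{-1}$ to $x$ near $x_0$ and to large $\xi$ belongs to $S^{-m}$. For small $\varrho$, composition gives
$$\|w\|_{q+m}\le C\|Lw\|_q+C\|w\|_{q+m-1}\qquad(w\in X),$$
with $C$ independent of $\varrho$.

A bounded sequence in $Q^{q+m}$ whose supports shrink to a point tends weakly to zero, hence strongly to zero in $Q^{q+m-1}$. So the last term is absorbed when $\varrho$ is small. Then $L|_X$ has a bounded left inverse $E$.

Take $\phi=0$ and $\psi\in C_c^\infty(B(x_0,\varrho);[0,1])$ with $\psi(x_0)=1$. Put
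$$G(\zeta,w)=P_{\zeta,0}(u+w)-Pu-\big[F(\Phi_\zeta,J_\zeta(u+w))-F(x,Ju)\big].$$
This is a holomorphic map from a neighbourhood of $0$ in $\mathbb C^d\times X$ to $Q^q$. To see this, expand $F$ about $(x,Ju(x))$. The increments $\psi\zeta$ and $J_\zeta(u+w)-Ju$ are supported in the closed ball and are small in the algebra $Q^q$. The Taylor coefficients of order $j$ have $C^q$ norms at most $C^{j+1}$ near that ball.

We have $G(0,0)=0$ and $\partial_w(EG)(0,0)=I$. By the holomorphic implicit function theorem, $EG=0$ has a unique small solution $w_\zeta$, and it is holomorphic in $\zeta$. For small real $\zeta$, the function $u\circ\Phi_\zeta-u$ is a small solution. Therefore $u(x_0+\zeta)=u(x_0)+w_\zeta(x_0)$ is analytic in $\zeta$. ∎

### Proof of Corollary 2

We first show that $u\in\mathcal O_M$. This is clear if $\mu=m$.

If $\mu<m$, put $\mathcal H^t=\bigcup_N\langle x\rangle^NH^t$. By (P) there is $E\in\operatorname{Op}S^{-m}$ with $EP=I+K$ and $K\in\operatorname{Op}S^{-1}$. Since $\Lambda\ge\langle\xi\rangle$, their symbols lie in the usual classes $S^{-m}_{1,0}$ and $S^{-1}_{1,0}$. So $E$ and $K$ raise the index of $\mathcal H^t$ by $m$ and $1$ respectively.

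If $u\in\mathcal H^t$ with $t\ge s$, then $F\in\mathcal H^{t-\mu}$, because $H^{t-\mu}$ is an algebra. Hence $u=EF-Ku\in\mathcal H^{t+\min(1,m-\mu)}$. Iteration gives $u\in\mathcal O_M$.

By Sobolev embedding, $\partial^\alpha u\to0$ at infinity for $|\alpha|\le\mu$. In each term (2), keep one factor and bound the others by $o(1)$. Then (3) gives (7), and Lemma 7 gives $u\in\mathcal S$. Hypothesis (F) holds for the terms (2), so Theorem 1 applies. ∎

## 4. Proof of Theorem 3

Substituting $A_tx$ for $x$ turns (1) into an equation $(1_t)$ of the same form, with symbol $p_{A_t}$, where $p_A(x,\xi)=p(Ax,A^{-T}\xi)$.

For $A'$ near an admissible $A$, Cauchy's inequalities give $|p_{A'}-p_A|\le C\|A'-A\|\Lambda^m$ for large $|x|$. By compactness of the path, all the equations $(1_t)$ satisfy (P∞) and (F) with the same $\delta$ and $M$. So Theorem 1(a) holds for all of them with the same $\varepsilon,c$. After decreasing these constants, the decay estimate holds for all derivatives too.

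Choose $0=t_0<\dots<t_l=1$ such that
$$\|A_{t_j}^{-1}A_t-I\|<\varepsilon/8\qquad(t_j\le t\le t_{j+1}).$$
Start with $u_0=u$, and suppose that $u_j\in\mathcal S$ solves $(1_{t_j})$ for large $|x|$. It extends to some $\Sigma(\varepsilon,R_j)$ with the stated decay. After enlarging $R_j$, the extension solves the holomorphic equation there, by the identity theorem.

For large real $x$ and $t\in[t_j,t_{j+1}]$,
$$B(A_{t_j}^{-1}A_tx,\varepsilon|x|/8)\subset B(x,\varepsilon|x|/4)\subset\Sigma(\varepsilon,R_j).$$
Thus $z\mapsto u_j(A_{t_j}^{-1}z)$ provides the required continuation over this interval, on balls of radius comparable to $|x|$.

For large $R$, the function $u_{j+1}(x)=\chi_R(x)\,u_j(A_{t_j}^{-1}A_{t_{j+1}}x)$ belongs to $\mathcal S$. It solves $(1_{t_{j+1}})$ for large $|x|$, because the equation is local. The theorem follows after $l$ steps. ∎

## 5. Proof of Theorem 4

Here $m=2$, $\kappa=k$ and $\sigma=k+1$. Put $\phi=r^\sigma/\sigma$. On each closed subcone, $\operatorname{Re}\phi\asymp|z|^\sigma$.

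If conjugates occur in $F$, Steps 1–3 are applied to the pair $(u,\bar u)$. The linear part is then diagonal, and its entries differ only by $\lambda\mapsto\bar\lambda$.

### Step 1. Admissible matrices

For $0\le\tau<1$, the function $e^{\tau\phi}u$ solves, for $x\ne0$, an equation of the form (1) with symbol
$$p^\tau=(\xi+i\tau\nabla\phi)^2+r^{2k}+\tau\Delta\phi-\lambda.$$
Its nonlinearity satisfies (F) on each closed subcone, because $F$ is at least quadratic and $|e^{-\tau\phi}|\le1$.

We claim that every
$$A=e^{i\theta}O,\qquad|\theta|<\theta_*,\quad O\in SO(d,\mathbb C),$$
is admissible for $p^\tau$. Here $\Gamma$ is taken to be the interior of a sufficiently large closed subcone.

Put $e=x/|x|$ and $\nu=e^{i\sigma\theta}|x|^k$, so that $\operatorname{Re}\nu>0$. Then
$$p^\tau(Ax,A^{-T}\xi)=e^{-2i\theta}\big[(\xi\cdot e+i\tau\nu)^2+|\xi_\perp|^2+\nu^2\big]+O(\langle x\rangle^{k-1}),$$
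where $\xi_\perp$ is the component of $\xi$ orthogonal to $e$. If the bracket vanished, we would have
$$\tau\operatorname{Re}\nu=\big|\operatorname{Re}\sqrt{\nu^2+|\xi_\perp|^2}\big|\ge\operatorname{Re}\nu.$$
The inequality holds because $2(\operatorname{Re}\sqrt\zeta)^2=|\zeta|+\operatorname{Re}\zeta$ does not decrease when a positive number is added to $\zeta$. This contradicts $\tau<1$.

At $\nu=0$ the bracket equals $|\xi|^2$. By homogeneity in $(|\nu|,\xi)$, its modulus is therefore at least $c(|x|^{2k}+|\xi|^2)$, locally uniformly in $(\tau,\theta)$. The claim follows.

### Step 2. Decay on the real domain

Fix $\tau_0<1$. By Step 1, the constant $c_0$ of Lemma 7 can be chosen uniformly for $p^\tau$, $0\le\tau\le\tau_0$. If $\chi e^{\tau\phi}u\in\mathcal S$ for such a $\tau$, that lemma gives $\chi e^{\tau'\phi}u\in\mathcal S$ for all $\tau'\le\tau+c_0$. Starting from $\tau=0$, we reach $\tau_0$ in finitely many steps. Hence $\chi e^{\tau\phi}u\in\mathcal S$ for every $\tau<1$.

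### Step 3. A single-valued extension

Each $z\in\mathcal C$ has a unique representation
$$z=\rho e^{i\theta}\Big(\cosh|b|\;e+i\frac{\sinh|b|}{|b|}\,b\Big),$$
with $\rho>0$, $|\theta|<\theta_*$, $e\in S^{d-1}$ and $b\in\mathbb R^d$ orthogonal to $e$. The parameters depend continuously on $z$.

Replacing $(\theta,b)$ by $(t\theta,tb)$ gives a path $\gamma_z(t)=A_t(\rho e)$ from $\rho e$ to $z$, where
$$A_t=e^{it\theta}\exp\big(it(be^T-eb^T)\big).$$
These matrices are admissible by Step 1. Define $u(z)$ by continuation along $\gamma_z$.

Fix $z_0\in\mathcal C$ and apply Theorem 3 to its matrix path. For $z$ near $z_0$ and all large $T$, the path $\gamma_{Tz}=T\gamma_z$ stays inside the balls that Theorem 3 provides along $T\gamma_{z_0}$. So continuation along $\gamma_{Tz}$ exists and is given by the same function elements. Thus $u$ is well defined and holomorphic far out in a conic neighbourhood of $z_0$. Finitely many such neighbourhoods cover any closed subcone.

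By Step 2, the same argument applies to $e^{\tau\phi}u$. With Cauchy's inequalities we obtain, on closed subcones,
$$\partial^\alpha u(z)=O(e^{-\tau\operatorname{Re}\phi(z)})\qquad\text{for all }\alpha\text{ and all }\tau<1.\tag{8}$$

### Step 4. Asymptotics

Let
$$g=\frac{W'}{W}=-r^k+\frac{\lambda}{2r^k}-\frac{d+k-1}{2r}.$$
A direct computation gives $g'+g^2+(d-1)g/r=r^{2k}-\lambda+V(r)$ with $V=O(|r|^{-2})$. Hence $w=u/W$ satisfies
$$\Delta w+2g\,\partial_rw+Vw=f,\qquad\partial_r=r^{-1}z\cdot\nabla,\quad f=-F/W.\tag{9}$$
By (8), $f=O(e^{-c|z|^\sigma})$ on closed subcones. Also $w$ and its derivatives are $O(e^{\eta|z|^\sigma})$ there for every $\eta>0$. We show that $w$ is in fact bounded.

Let $(\theta,O)$ range over a compact subset of $(-\theta_*,\theta_*)\times SO(d,\mathbb C)$. All the following estimates are uniform on this set. For large $\rho$ put
$$Y(\rho)=w(\rho e^{i\theta}O\,\cdot)\in L^2(S^{d-1}),\qquad\mathcal L=1-\Delta_{S^{d-1}},$$
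with $\mathcal L=1$ if $d=1$. Equation (9) becomes
$$\rho^2Y''-\mathcal LY=\rho^2\beta Y'+Z,\qquad\beta=2e^{i\sigma\theta}\rho^k+O(\rho^{-1}),\quad\|Z\|\le C(\|Y\|+1).$$
Set $H=1+\langle\mathcal LY,Y\rangle-\rho^2\|Y'\|^2$. Then
$$H'=-2(\rho^2\operatorname{Re}\beta+\rho)\|Y'\|^2-2\operatorname{Re}\langle Z,Y'\rangle.$$
Use $\cos\sigma\theta>0$, Young's inequality, and $1+\|Y\|^2\le H+\rho^2\|Y'\|^2$. For large $\rho$ we get
$$H'\le-c\rho^{k+2}\|Y'\|^2+C\rho^{-k-2}H.$$
Let $I(\rho)=\exp(C\int_\rho^\infty t^{-k-2}dt)\ge1$ and $G=IH$. Since $H\ge-\rho^2\|Y'\|^2$,
$$G'\le-cI\rho^{k+2}\|Y'\|^2\le c\rho^kG\qquad(\rho\ge\rho_0).$$
If $G$ were negative at some point, $-G$ would grow at least like $e^{c\rho^\sigma/\sigma}$. This contradicts the growth bound on $w$ and its derivatives. So $G\ge0$, and
$$\int_{\rho_0}^\infty\rho^{k+2}\|Y'\|^2d\rho\le G(\rho_0)/c.$$
By Cauchy–Schwarz, $\int_{\rho_0}^\infty\|Y'\|\,d\rho$ is bounded. Hence $\|Y(\rho)\|$ is bounded.

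This bound is locally uniform in $O$, and $Y$ is holomorphic in $O$. Cauchy's inequalities in $O$ therefore bound all rotational derivatives of $Y$ in $L^2(S^{d-1})$. By Sobolev embedding on the sphere, $w$ is bounded far out in each closed subcone.

Cauchy's inequalities now give $\Delta w=O(|z|^{-2})$, so (9) gives $\partial_rw=O(|z|^{-k-2})$. Integrating along rays, $w(Tz)$ converges locally uniformly on $\mathcal C$ as $T\to\infty$. The limit is holomorphic and is annihilated by $z\cdot\nabla$, so it is a holomorphic function $a$ of $\omega$ alone. The same integration gives $w=a(\omega)+O(|z|^{-k-1})$. This proves (a).

### Step 5. Any further extension has polynomial growth

Suppose that an extension as in (b) exists, and denote it again by $u$.

The map $z\mapsto z^2$ is open, so $\Gamma$ meets one of the real hypersurfaces $\{z^2\neq0,\ \arg z^2=\pm2\theta_*\}$. We treat the plus sign; the other case is symmetric. A nonzero holomorphic polynomial cannot vanish on an open piece of a real hypersurface. So we can choose $z_0=\rho e^{i\theta_*}\omega_0\in\Gamma$, with $\omega_0^2=1$, at which the top homogeneous part of $c_l$ is nonzero.

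Shrink $\Gamma$ to a narrow convex cone about $z_0$, and enlarge $R$, so that $|c_l|\ge c>0$ on $\Gamma\cap\{|z|>R\}$. The extension solves (4) there, by the identity theorem.

Let $z$ be large and in a smaller cone about $z_0$. The equation and Young's inequality give
$$|u|^l\le K(|\Delta u|+1)\quad\text{on }\overline{B(z,1)},\qquad K=C|z|^{N'},$$
with $C,N'$ independent of $z$. We now argue as for Keller–Osserman bounds. Let $z_1$ maximize $(1-|z_1-z|)^2|u(z_1)|$ on this ball, and put $\varrho=1-|z_1-z|$.

If $|u(z_1)|\le1$, then $|u(z)|\le1$. Otherwise, note that $|u|\le4|u(z_1)|$ on $B(z_1,\varrho/2)$. Cauchy's inequality then gives
$$|u(z_1)|^2\le|u(z_1)|^l\le CK\varrho^{-2}|u(z_1)|.$$
Hence $|u(z)|\le\varrho^2|u(z_1)|\le CK$. In both cases $u$ has polynomial growth in a cone about $z_0$.

### Step 6. Conclusion

Choose $\eta>0$ small, and let $\omega$ be near $\omega_0$ on the complex sphere. By (a) and Step 5, the function $r\mapsto u(r\omega)$ is holomorphic and of polynomial growth for
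$$|r|>R',\qquad-\theta_*+\eta\le\arg r\le\theta_*+\eta.$$
This sector has opening $\pi/\sigma$. For large $N''$ and $T$, the function
$$h(\zeta)=\zeta^{-N''}u(e^{i\eta}\zeta^{1/\sigma}\omega)$$
is therefore bounded and holomorphic on $\operatorname{Re}\zeta\ge T$.

The lower half of the boundary line corresponds to points in a closed subcone of $\mathcal C$. So (8) gives $|h(T+it)|\le Ce^{-c|t|}$ for $t\le0$, and
$$\int_{\mathbb R}\frac{\log|h(T+it)|}{1+t^2}\,dt=-\infty.$$
By the classical logarithmic integral theorem, a bounded holomorphic function on a half-plane with this property vanishes identically.

This holds for all $\omega$ near $\omega_0$, so $u$ vanishes near $r\omega_0$ for large real $r$. Continuing back along $\gamma_{r\omega_0}$, we find that $u$ vanishes on a real open set. By Theorem 1(b), $u$ is real-analytic on $\mathbb R^d$, so $u\equiv0$. This contradiction proves (b). ∎
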